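# Simple Virasoro modules of polynomial growth over a positive part

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the simple Virasoro modules which contain a nonzero submodule of finite Gelfand–Kirillov dimension over a positive part of the Virasoro algebra. Each is the socle of exactly one standard module, built from a smooth action at the origin and finitely many points moving on $\mathbb C^\times$. With no moving points this is the classification of Mazorchuk and Zhao. Outside countably many highest weights for each central charge, we determine which standard modules occur, in terms of simple modules over explicit Noetherian algebras. We also prove a gap theorem: over a positive part, all other simple modules grow at least like $N^{c\log N/\log\log N}$.

## 1. Introduction and formulation of the results

We work over $\mathbb C$. The Virasoro algebra $\mathfrak V$ has a basis consisting of a central element $\mathtt c$ and elements $l_i$, $i\in\mathbb Z$, with
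$$[l_i,l_j]=(j-i)l_{i+j}+\delta_{i,-j}\tfrac{i^3-i}{12}\mathtt c .$$
We write $l_i=t^{i+1}\partial_t$, and define $f\partial_t$ for $f\in\mathbb C[t^{\pm1}]$ by linearity. Let $\mathfrak V_+$ be the span of the $l_i$ with $i\ge0$, and $\mathfrak V_+^{(n)}$ the span of those with $i>n$. Put $\mathfrak a_n=\mathfrak V_+/\mathfrak V_+^{(n)}$. For a $\mathfrak V_+$-module $E$, let $\mathrm{Ind}_\theta(E)$ be the induced $\mathfrak V$-module with $\mathtt c=\theta$. A module is *smooth* if each vector is killed by some $\mathfrak V_+^{(n)}$.

Mathieu [Ma] classified the simple weight modules with finite dimensional weight spaces. Mazorchuk and Zhao [MZ] classified the simple modules which are locally finite over some $\mathfrak V_+^{(n)}$. These are the smooth ones, and they come from simple $\mathfrak a_k$-modules; see [MNTZ] for a further characterization. Many simple modules outside both classes have since been found. They come from Weyl algebras [LZ], from jets [LLZ], from polynomial subalgebras [OW, Ph], and from tensor products with smooth modules [CGZ, TZ]. All these families have polynomial growth over a positive part. We show that this property alone leads to a classification.

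Grade $U=U(\mathfrak V_+^{(n)})$ by $\deg l_i=i$. For a vector $v$ of a module put $\gamma_v(N)=\dim U_{\le N}v$. The Lie algebra $\mathfrak V_+^{(n)}$ is graded and finitely generated, so $Uv$ has finite Gelfand–Kirillov dimension exactly when $\gamma_v$ is bounded by a polynomial. Let $\mathcal P$ be the class of simple $\mathfrak V$-modules in which this holds for some $n$ and some $v\ne0$. Local finiteness is the case of bounded $\gamma_v$.

We now define the standard modules. For $m\ge0$ put
$$\Delta_m=\prod_{i<j}(z_i-z_j)^2,\qquad \delta_m=z_1\cdots z_m\,\Delta_m,\qquad \mathcal O=\mathbb C[z_1,\dots,z_m,\delta_m^{-1}].$$
We often write $\delta$ for $\delta_m$ and $\mathbb C[z]$ for $\mathbb C[z_1,\dots,z_m]$. Let $\mathcal D=\mathcal O\langle\partial_1,\dots,\partial_m\rangle$ be the ring of differential operators on $\mathcal O$, and set
$$A=A_{m,\ell}=\big(\mathcal D\otimes U(\mathfrak a_\ell)^{\otimes m}\big)\rtimes S_m .$$
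Write $e_k^{(i)}$ for $l_k$ in the $i$-th copy of $\mathfrak a_\ell$, and put $\mathrm{Tr}=\sum_{\sigma\in S_m}\sigma$.

An *$m$-point module* is a module over $A_{m,\ell}\otimes U(\mathfrak V)$, for some $\ell$, which is smooth over the last factor. We identify modules for different $\ell$ by inflation. Let $\pi_0$ denote the action of the last factor, and put
$$\pi_i(f)=f(z_i)\partial_i+\sum_{k=0}^{\ell}\frac{f^{(k+1)}(z_i)}{(k+1)!}\,e_k^{(i)}\qquad(1\le i\le m).$$
The $\pi_i$ are commuting actions of $\mathfrak V/\mathbb C\mathtt c$; they are the homomorphisms $\Psi$ of [Ph]. We regard an $m$-point module as a $\mathfrak V$-module through $\pi=\pi_0+\dots+\pi_m$. This action commutes with $S_m$.

Let $Y$ be a finite direct sum of simple $m$-point modules. After forgetting $S_m$ it is still a finite direct sum of simple modules. On such a summand, the $i$-th point has *weight* $\lambda$ if $e_0^{(i)}=\lambda$ and $e_k^{(i)}=0$ for $k>0$. Call $Y$ *reduced* if no point has weight $1$ on any summand.

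Let $Y^+$ be obtained from $Y$ by changing every weight $0$ to $1$. Let $\mathrm d:Y\to Y^+$ act on each summand as the product of the $\partial_i$ over the points of weight $0$. This de Rham differential commutes with $\mathfrak V$ and $S_m$. Put
$$T(Y)=\mathrm d\,\mathrm{Tr}(Y)\subset Y^+ .$$
If no point has weight $0$, this is just $Y^{S_m}$. We call $T(Y)$ *standard* if $Y$ is simple and reduced.

**Theorem 1.** *For a simple $\mathfrak V$-module $M$ the following are equivalent.*

- (a) *$M\in\mathcal P$.*
- (b) *Every finitely generated $\mathfrak V_+$-submodule of $M$ has finite Gelfand–Kirillov dimension.*
- (c) *Some nonzero vector of $M$ is killed by a nonzero two-sided ideal of $U(\mathfrak V_+^{(0)})$.*
- (d) *$M$ embeds in a standard module.*

*If these conditions fail, then $\gamma_v(N)>N^{\log N/(11\log\log N)}$ for all $v\neq0$ and all $N\ge N_1$, where $N_1$ depends only on $n$.*

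**Theorem 2.** *Let $T(Y)$ and $T(Y')$ be standard modules.*

- (a) *$T(Y)\ne0$, and any two of its nonzero submodules have nonzero intersection.*
- (b) *If $T(Y)$ and $T(Y')$ have isomorphic nonzero submodules, then $Y$ and $Y'$ have the same number of points and $Y\cong Y'$.*
- (c) *Fix $0\ne y\in Y$, and let $T_j$ be the submodule generated by $\mathrm d\,\mathrm{Tr}(\delta^j\mathbb C[z]y)$. Then $T(Y)$ has a simple submodule if and only if the chain $T_0\supset T_1\supset\cdots$ stabilizes. In that case the simple submodule is the last term.*

Thus every module in $\mathcal P$ is the socle of exactly one standard module.

To see which standard modules occur, we use that a simple $m$-point module has one of the following two forms (Lemma 10).

- $Y=\mathrm{Ind}_\theta(E)$ with respect to $\pi_0$, where $k\geq1$ and $E$ is a simple $A\otimes U(\mathfrak a_k)$-module on which $l_k$ is injective.
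- $Y=E\otimes L(\theta,h)$, where $E$ is a simple $A$-module and $L(\theta,h)$ is a simple highest weight module. Here we put $k=0$, let $l_0\in\mathfrak a_0$ act on $E$ by $h$, and identify $E$ with the highest weight space for $\pi_0$.

Call $E$ the *top* of $Y$. Call $Y$ *degenerate* if $k=0$ and the Verma module $M(\theta,h)$ is reducible. For each $\theta$ this happens for countably many $h$. Let $\Lambda\subset A\otimes U(\mathfrak a_k)$ be the subalgebra generated by $\mathbb C[z]$, $S_m$ and $\pi(\mathfrak V_+)$. It is Noetherian, $\delta$ is normal in it, and $\Lambda[\delta^{-1}]=A\otimes U(\mathfrak a_k)$.

**Theorem 3.** *Let $T(Y)$ be standard and let $E$ be the top of $Y$.*

- (a) *If $E$ is simple over $\Lambda$, then $T(Y)$ is simple.*
- (b) *If $Y$ is nondegenerate, then $T(Y)\cong\mathrm{Ind}_\theta(\mathrm d\,\mathrm{Tr}E)$. If in addition $E$ is not simple over $\Lambda$, then $T(Y)$ has no simple submodule.*

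For $m=0$ we have $\Lambda=U(\mathfrak a_k)$, as in [MZ]. As there, the classification is a reduction to simple modules over Noetherian algebras; we do not list those modules. For degenerate $Y$, the only necessary and sufficient condition we give is Theorem 2(c).

The main step is to deduce from the growth of one vector an identity that holds on another vector (Section 2). Theorems 1, 2 and 3 are proved in Sections 3, 4 and 5. Section 6 contains examples.

Several ingredients have precedents.

- Tensor modules were treated as polynomial rings by Feigin and Fuchs [FF]. Our elements $\Omega(\phi)$ generalize the differentiators of Billig and Futorny [BF].
- The dimension count in Lemma 5 is the one in Joseph's proof of Bernstein's inequality.
- Lemma 8 is a many-point version of the structure theorem for modules over functions and vector fields [BI]. The last step of Lemma 9 is Rudakov's argument [Ru].
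- Identities and growth modulo two-sided ideals are studied in [IS, PT, SI]. Finitely supported functionals appear in the orbit method of [PS, Ph].

## 2. From growth to identities

### 2.1. Polynomials as elements of the enveloping algebra

Define linear maps $\Omega:\mathbb C[z_1,\dots,z_r]\to U(\mathfrak V)$ by
$$\Omega(z_1^{a_1}\cdots z_r^{a_r})=(t^{a_1}\partial_t)\cdots(t^{a_r}\partial_t).$$
If $s_i$ exchanges $z_i$ and $z_{i+1}$, then
$$\Omega(\phi)-\Omega(s_i\phi)=\Omega\big((\partial_{i+1}\phi-\partial_i\phi)|_{z_{i+1}=z_i}\big),\tag{2.1}$$
where the right side has $r-1$ variables. So adjacent variables may be exchanged if $\phi$ is divisible by the square of their difference. In particular, $\Omega$ is $S_r$-invariant on multiples of $\Delta_r$. We also have
$$[f\partial_t,\Omega(\phi)]=\Omega(f\partial_t*\phi),\qquad f\partial_t*\phi=\sum_i\big(f(z_i)\partial_i-f'(z_i)\big)\phi .\tag{2.2}$$
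This holds for all $\phi$ if $f\in\mathbb C[t]$. For Laurent $f$ it holds if $\phi$ is divisible by a sufficiently high power of $z_1\cdots z_r$. The operation $*$ is a representation, and it preserves divisibility by $\Delta_r^p$.

Say that $v$ has *property* $\mathrm I(r,p,K)$ if $\Omega(\delta_r^pz^a)v=0$ whenever all $a_i\le K$. We allow $K=\infty$. Note that $\deg\delta_r=r^2$. Put
$$C_r=(8r)^r,\quad C_0=1,\qquad\text{so that}\qquad C_r\ge5r^4+3rC_{r-1}.$$
In this section $U=U(\mathfrak V_+^{(n)})$ and $q=n+2$. Then $\Omega(\phi)\in U_{\le\deg\phi}$ whenever $(z_1\cdots z_r)^q$ divides $\phi$.

### 2.2. An identity in bounded degree

**Lemma 4.** *Let $s=q+2r$ and let $g\in\mathbb C[z_1,\dots,z_r]$ be symmetric. There is $u\in U$ of degree at most $\deg(\delta_r^{2s}g)$ with $u*\psi=\delta_r^{2s}g\psi$ for all $\psi\in\mathbb C[z_1,\dots,z_r]$.*

*Proof.* In the variables $y_1,y_1',\dots,y_r,y_r'$ put
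$$H=g(y)\prod_i(y_iy_i')^s(y_i-y_i')^2\prod_{i<j}\big((y_i-y_j)(y_i-y_j')(y_i'-y_j)(y_i'-y_j')\big)^s .$$
Then $\Omega(H)*\psi$ is a sum over the assignments of these $2r$ variables to the slots $z_1,\dots,z_r$. For each slot, one differentiates $H$ and $\psi$ in the variables belonging to it, as many times in total as it received variables. One then specializes these variables to the slot.

Since $s>2r$, a term vanishes if some slot receives variables with different indices. In the remaining terms each slot receives exactly one pair $y_i,y_i'$, and both of its derivatives must fall on $(y_i-y_i')^2$. Each pair contributes $(\partial_y\partial_{y'}-\partial_{y'}^2)(y-y')^2=-4$. Hence $\Omega(H)*\psi=r!(-4)^r\delta_r^{2s}g\psi$. Finally, $\Omega(H)$ has degree at most $\deg H-2r=\deg(\delta_r^{2s}g)$. ∎

**Lemma 5.** *Let $d\ge1$ be an integer, $r=4d+1$ and $N\ge(48qr^2C_r)^2$. If $\gamma_v(N)\le N^d$, then $v$ has property $\mathrm I(r,p,C_rp)$ for some $p\ge2$.*

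*Proof.* Write $\delta=\delta_r$. Let $\sigma_1,\dots,\sigma_r$ be the elementary symmetric polynomials, and put $b=\lceil\sqrt N\rceil$. Consider the polynomials $\phi=\sigma_r^q\,g(\sigma_1,\dots,\sigma_r)$, where $g$ has degree less than $b$ in each argument. They have degree at most $N/2$ in $z$. They form a space of dimension
$$b^r>N^{2d}\ge\dim\mathrm{Hom}(U_{\le N/2}v,\,U_{\le N}v).$$
So there is a nonzero such $\phi$ with $\Omega(\phi)U_{\le N/2}v=0$. By (2.2), $\Omega(u*\phi)v=0$ for all $u\in U_{\le N/2}$.

Let $J_j$ be the span of the polynomials $g\cdot(u*\phi)$, with $g$ symmetric, $u\in U$ and $\deg g+\deg u\le j$. By Lemma 4,
$$\Omega(\delta^{2s}J_j)v=0\qquad\text{if }\ j+2sr^2\le N/2.\tag{2.3}$$

Put $\xi_k=\sum_iz_i^{k+1}\partial_i$. It differs from $l_k*$ by multiplication by a symmetric polynomial of degree $k$. Hence $\xi_kJ_j\subset J_{j+k}$ for $k\geq q-1$. The determinant expressing $\xi_{q-1},\dots,\xi_{q+r-2}$ through the $\partial/\partial\sigma_i$ is $\pm\sigma_r^q\Delta_r$, which divides $\delta^q$. By Cramer's rule, $\delta^q\,\partial/\partial\sigma_i$ therefore maps $J_j$ to $J_{j+qr^2}$. By the Leibniz rule,
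$$\delta^a\psi\in J_j\quad\Longrightarrow\quad\delta^{a+q}\,\partial\psi/\partial\sigma_i\in J_{j+qr^2}.$$
At most $q+rb\le2rb$ differentiations turn $\phi$ into a nonzero constant. Hence $\delta^{2qrb}\in J_{2qr^3b}$.

Take $p=6qrb$, which is at least $2s+2qrb$. By (2.3), $\Omega(\delta^pg)v=0$ for every symmetric $g$ with $pr^2+\deg g\le N/2$. We have $pr^2+rC_rp\le24qr^2C_r\sqrt N\le N/2$. Symmetrizing monomials now gives $\mathrm I(r,p,C_rp)$. ∎

### 2.3. Removing the degree bound

We do not claim that the identity of Lemma 5 holds on $v$ in all degrees. Instead, its first failure produces a vector satisfying an identity in fewer variables.

**Lemma 6.** *Let $p\ge2$. If a module contains a nonzero vector $v$ with property $\mathrm I(r,p,C_rp)$, then it contains a nonzero vector with property $\mathrm I(r',p',\infty)$ for some $r'$ and $p'$.*

*Proof.* We use induction on $r$. For $r=0$ the hypothesis is impossible. Put
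$$K=C_rp,\qquad G=5r^3p,\qquad p'=3rp .$$
Then $K\ge rG$ and $K-G\ge C_{r-1}p'$.

Suppose that $v$ does not have $\mathrm I(r,p,\infty)$. Choose the lexicographically least $a=(a_1\ge\dots\ge a_r)$ such that
$$w=\Omega(\delta_r^pz^a)v\ne0 .$$
Then $a_1>K$. Putting $a_{r+1}=0$, we can choose $\kappa\le r$ with $a_\kappa-a_{\kappa+1}>G$.

Call an exponent vector $b$ *small* if $b_j\le a_j$ for all $j\le\kappa$, at least one of these inequalities is strict, and $b_j<a_\kappa$ for all $j>\kappa$. The decreasing rearrangement of a small vector is lexicographically less than $a$. Indeed, let $u$ be the largest $a_j$ with $j\le\kappa$ and $b_j<a_j$. The entries exceeding $u$ are unchanged, and $u$ occurs fewer times. Thus $\Omega(\delta_r^pz^b)v=0$ for small $b$.

Call a polynomial in at least $r$ variables *negligible* if it is a combination of terms of the following form: a polynomial in the initial variables, times $\delta_r^pz^b$ in the last $r$ variables, with $b$ small. If $\Theta$ is negligible, then $\Omega(\Theta)v=0$. Put
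$$Q(y)=\prod_{j>\kappa}(y-z_j)^{2p}.$$

*Case $\kappa=1$.* Let $b=a_1+1-p-2p(r-1)$, so that $0<b<a_1$. In the variables $y,y',z_2,\dots,z_r$ put
$$H=(yy')^p\,Q(y)Q(y')\,(y')^b\,\delta_{r-1}(z_2,\dots,z_r)^p\,z_2^{a_2}\cdots z_r^{a_r}.$$
Both $H$ and $s_1H$ are negligible. By (2.1),
$$b\,\Omega\big(\delta_r^p\,z_1^{p+b-1}Q(z_1)\,z_2^{a_2}\cdots z_r^{a_r}\big)v=0 .$$
The term of highest degree in $z_1$ of the cofactor of $\delta_r^p$ is $z^a$. All its other terms have small exponents. So $w=0$, a contradiction.

*Case $\kappa\ge2$.* Put $r'=r-\kappa+1<r$. We show that $w$ has $\mathrm I(r',p',K-G)$, which completes the induction.

Introduce variables $y_1,\dots,y_{r'}$. The polynomial $Q_1(y)=\prod_{j>\kappa}(y-z_j)$ is monic of degree $r'-1$. Lagrange interpolation gives
$$\sum_i\frac{Q_1(y_i)}{\prod_{k\ne i}(y_i-y_k)}=1 .$$
So $\Delta_{r'}(y)$ lies in the ideal generated by the $Q_1(y_i)$. Since $p'-1\ge2pr'$, its $(p'-1)$-st power lies in the ideal generated by the $Q(y_i)$. Therefore
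$$\delta_{r'}(y)^{p'}=\sum_i g_i\,\Delta_{r'}(y)\,y_i^p\,Q(y_i),$$
where the $g_i$ are homogeneous polynomials in $y$ and $z_{\kappa+1},\dots,z_r$. Every summand has degree $r'^2p'\le G-2p$.

Let $y^b$ be a monomial with all exponents at most $K-G$. Then $\Omega(\delta_{r'}^{p'}y^b)w=\sum_i\Omega(\Theta_i)v$, where
$$\Theta_i=g_i\,\Delta_{r'}(y)\,y^b\,y_i^p\,Q(y_i)\,\delta_r(z)^p\,z^a$$
and the $y$'s precede the $z$'s. In $z^a$, replace the factor $\prod_{j\le\kappa}z_j^{2p}$ by $\prod_{j\le\kappa}(z_j-y_i)^{2p}$. This changes $\Theta_i$ by a negligible polynomial. The result is
$$\Theta_i'=g_i\,\Delta_{r'}(y)\,y^b\,\delta_{r+1}(y_i,z_1,\dots,z_r)^p\,z^a\prod_{j\le\kappa}z_j^{-2p}.$$

By (2.1), we may move $y_i$ to the right past the other $y$'s and then past $z_1$. The last $r$ variables are now $y_i,z_2,\dots,z_r$. The cofactor of $\delta_r(y_i,z_2,\dots,z_r)^p$ in $\Theta_i'$ has

- degree at most $K<a_1$ in $y_i$,
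- degree at most $a_j$ in $z_j$ for $2\le j\le\kappa$,
- degree at most $a_j+G<a_\kappa$ in $z_j$ for $j>\kappa$.

So the reordered polynomial is negligible, and $\Omega(\Theta_i)v=0$. ∎

## 3. Proof of Theorem 1

### 3.1. The action of $\Omega(\phi)$ on an $m$-point module

A statement holds for *deep* $\phi$ if, for some $j$, it holds for all $\phi\in\delta_r^j\mathbb C[z_1,\dots,z_r]$.

For an $m$-point module $X$, let $\mathrm{Diff}(X)$ be the space of maps $\mathcal O\to X$ of the form $\phi\mapsto\sum_\beta(\partial^\beta\phi)x_\beta$, with finitely many $x_\beta\in X$. For $x\in X$ define $\omega_x\in\mathrm{Diff}(X)$ by
$$\omega_x\big(f_1(z_1)\cdots f_m(z_m)\big)=\pi_1(f_1)\cdots\pi_m(f_m)x .$$

**Lemma 7.** *Let $X$ be an $m$-point module and $x\in X$.*

- (a) *For deep $\phi$ in more than $m$ variables, $\Omega(\phi)x=0$.*
- (b) *If $x$ is $S_m$-invariant, then $\Omega(\phi)x=\mathrm{Tr}\,\omega_x(\phi)$ for deep $\phi$ in $m$ variables. The depth needed depends only on $m$, $\ell$ and an integer $k$ with $\pi_0(\mathfrak V_+^{(k)})x=0$.*
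- (c) *If $F\in\mathrm{Diff}(X)$ and $\mathrm{Tr}\,F(\phi)=0$ for deep $\phi$, then $F=0$.*

*Proof.* Expand $\Omega(\phi)x$ as a sum over the assignments of the variables to the commuting actions $\pi_0,\dots,\pi_m$. A term using $\pi_0$ vanishes for deep $\phi$, by smoothness. A term using some $\pi_i$ with $i\ge1$ twice involves only derivatives of $\phi$ of bounded order along a diagonal, so it vanishes as well. This proves (a) and (b).

For (c), note that the graphs of distinct permutations are disjoint in $\mathrm{Spec}(\mathcal O\otimes\mathcal O)$. Choose $\sum g_j\otimes h_j$ equal to $1$ to high order along the diagonal and to $0$ to high order along the other graphs. Then $F(\phi)=\sum g_j\mathrm{Tr}\,F(h_j\phi)=0$ for deep $\phi$. Since $\delta^{-j}F(\delta^j\phi)$ is polynomial in $j$, we get $F=0$. ∎

Now let $X$ be a finite direct sum of simple $m$-point modules. Forget $S_m$ and consider one simple summand. Let $k_i$ be the largest $k$ with $e_k^{(i)}\ne0$ on it, or $0$ if there is none. If $k_i\ge1$, then $e_{k_i}^{(i)}$ is injective, because its kernel is a submodule. If $k_i=0$, then $e_0^{(i)}$ is a scalar by Schur's lemma, and this scalar is the weight.

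The coefficient of $\prod_i\partial_i^{k_i+1}\phi$ in $\omega_x(\phi)$ is a nonzero multiple of $\prod_ie_{k_i}^{(i)}x$. So $\omega_x\neq0$ for $x\ne0$, provided no point has weight $0$. Applying this to $Y^+$ and using Lemma 7, we obtain:

$$\text{for }0\ne v\in T(Y),\ \text{ the vector }\Omega(\phi)v\text{ does not vanish for all deep }\phi\text{ in }m\text{ variables.}\tag{3.1}$$

At a point of weight $0$ we have $\pi_i(f)=f(z_i)\partial_i$. Hence
$$\mathrm d x=0\ \Longrightarrow\ \omega_x=0.\tag{3.2}$$

### 3.2. Recognizing $m$-point modules

Put $P(t)=\prod_{i=1}^m(t-z_i)$.

**Lemma 8.** *Let $X$ be a module over both $\mathcal O\rtimes S_m$ and $\mathfrak V$. Assume that $\mathfrak V$ commutes with $S_m$, that $\mathtt c$ commutes with $\mathcal O$, and that $[f\partial_t,g]=\sum_if(z_i)\,\partial g/\partial z_i$ for $g\in\mathcal O$. For $\eta=\sum g_j(z)f_j(t)\in\mathcal O[t^{\pm1}]$ put $\hat\eta=\sum g_j\cdot(f_j\partial_t)$.*

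*Suppose that for each $x\in X$ there is $q$ with $\hat\eta x=0$ for all $\eta\in t^qP^{\ell+2}\mathcal O[t]$. Then $X$ is an $m$-point module, and the given action of $\mathfrak V$ is $\pi$.*

*Proof.* The elements $z_i$ and $z_i-z_j$ are units. By the Chinese remainder theorem, $\eta\mapsto\hat\eta$ therefore extends by continuity to
$$\mathcal O((t))\oplus\bigoplus_{i=1}^m\mathcal O[[t-z_i]].$$
The commutator $[\hat\eta,\hat\zeta]$ corresponds to
$$\eta\,\partial_t\zeta-\zeta\,\partial_t\eta+\sum_i\big(\eta|_{t=z_i}\,\partial_{z_i}\zeta-\zeta|_{t=z_i}\,\partial_{z_i}\eta\big),$$
plus a central term given by a residue at $t=0$. These expressions are continuous, so the formula persists after the extension.

Define $\partial_i$ and $e_k^{(i)}$ by the elements $1$ and $(t-z_i)^{k+1}$ of the $i$-th summand. Define $\pi_0(l_j)$ by the element $t^{j+1}$ of $\mathcal O((t))$, and let $\pi_0(\mathtt c)$ be the given action of $\mathtt c$. The commutator formula gives the defining relations of $A_{m,\ell}\otimes U(\mathfrak V)$. For example, the two contributions to $[\partial_i,e_k^{(i)}]$ cancel. The hypothesis gives $e_k^{(i)}=0$ for $k>\ell$ and the smoothness of $\pi_0$. Expanding $f(t)$ at $0,z_1,\dots,z_m$ shows that $f\partial_t$ acts as $\pi(f\partial_t)$. ∎

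### 3.3. An identity implies (d)

Suppose that the simple module $M$ contains a nonzero vector with property $\mathrm I(r,p,\infty)$. Say that $v\in M$ has *type* $(r,p)$ if, for some $q$,
$$\Omega\big(\Delta_r^p(z_1\cdots z_r)^q\,\mathbb C[z_1,\dots,z_r]\big)v=0 .$$
By (2.2), the vectors of a given type form a submodule. So all vectors of $M$ have type $(r,p)$. Choose such a pair with $r$ minimal and $p\ge1$, and put $m=r-1\geq 0$. By minimality,

$$\text{for }0\ne v\in M,\ \text{ the vector }\Omega(\phi)v\text{ does not vanish for all deep }\phi\text{ in }m\text{ variables.}\tag{3.3}$$

Consider the space of germs
$$\mathcal G=\varinjlim_j\mathrm{Hom}_{\mathbb C}\big(\delta_m^j\mathbb C[z],\,M\big).$$
The algebra $\mathcal O\rtimes S_m$ acts on it through the argument; in particular $(gF)(\phi)=F(g\phi)$. The algebra $\mathfrak V$ acts by
$$(\xi F)(\phi)=\xi F(\phi)-F(\xi*\phi),\qquad\text{where }\mathtt c*\phi=0 .$$
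These actions satisfy the commutation conditions of Lemma 8.

For $v\in M$ let $F_v$ be the germ of $\phi\mapsto\Omega(\phi)v$. By (2.1), (2.2) and (3.3), the map $v\mapsto F_v$ is an injective homomorphism $M\to\mathcal G^{S_m}$.

Let $X_0$ be the $\mathcal O$-span of its image. For $\eta\in\mathcal O[t]$ we have
$$(\hat\eta F_v)(\phi)=\Omega(\phi\eta)v,$$
with $t$ as the last variable. If $\eta\in t^qP^{2p}\mathcal O[t]$ with $q$ large, this vanishes for deep $\phi$, because $v$ has type $(m+1,p)$. Such $\hat\eta$ commute with $\mathcal O$. By Lemma 8, $X_0$ is an $m$-point module. It is generated by any nonzero $F_v$, so it has a simple quotient $X$, and $M$ embeds in $X^{S_m}$.

It remains to normalize the weights. Let $Y$ be obtained from $X$ by changing every weight $1$ to $0$. It is a finite direct sum of simple reduced $m$-point modules. Let $\mathrm d':Y\to X$ be the product of the $\partial_i$ over the changed points. At a point of weight $1$ we have $\pi_i(f)=\partial_i\circ f(z_i)$. So $\omega_v$ takes values in $\mathrm d'(Y)$.

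By Lemma 7(b) and (3.3), $M$ meets $\mathrm d'\,\mathrm{Tr}(Y)$, and hence is contained in it. By (3.2) and (3.3), the map $\mathrm d:X\to X^+=Y^+$ is injective on $M$. The composite $\mathrm d\,\mathrm d'$ is the de Rham differential of $Y$. So $M$ embeds in $T(Y)$. As $T(Y)$ is a finite direct sum of standard modules, $M$ embeds in one of them.

### 3.4. End of the proof

Lemmas 5 and 6 and Subsection 3.3 give (a)⇒(d). They give more: (d) follows if $\gamma_v(N)\le N^d$ for a single $N\ge N_0=(48qr^2C_r)^2$, where $r=4d+1$. For fixed $n$ we have $\log N_0=(8+o(1))\,d\log d$. Taking $d=\lceil\log N/(11\log\log N)\rceil$ gives the last assertion of the theorem.

Assume (d). Finitely many vectors of $Y^+$ are killed by one $\pi_0(\mathfrak V_+^{(k)})$. On the submodule they generate over $A\otimes U(\mathfrak V_+)$, the action factors through $A\otimes U(\mathfrak a_k)$. This algebra has finite Gelfand–Kirillov dimension, which proves (b).

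By Lemma 7(a), a given vector of $M$ is killed by $\Omega(\delta_{m+1}^j\mathbb C[z_1,\dots,z_{m+1}])$ for large $j$. This subspace of $U(\mathfrak V_+^{(0)})$ is nonzero by the PBW theorem, and it is stable under the adjoint action by (2.2). The left ideal it generates is therefore two-sided, which proves (c).

Clearly (b) implies (a). Finally, (c) implies (a) by the theorem of Iyudu and Sierra [IS] that every proper quotient of $U(\mathfrak V_+^{(0)})$ has finite Gelfand–Kirillov dimension. ∎

## 4. Proof of Theorem 2

**Lemma 9.** *Let $Y$ be a finite direct sum of simple reduced $m$-point modules, and let $V\subset T(Y)$ be a nonzero submodule. Then*
$$Y_V=\{y\in Y:\ \mathrm d\,\mathrm{Tr}(\phi y)\in V\text{ for deep }\phi\}$$
*is a nonzero $m$-point submodule of $Y$.*

*Proof.* Identify $y\in Y$ with the map $\phi\mapsto\phi y$. Every element of $\mathrm{Diff}(Y)$ is then uniquely a finite sum $\sum\partial^\beta\circ y_\beta$. Put
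$$\mathcal N=\{F\in\mathrm{Diff}(Y):\ \mathrm d\,\mathrm{Tr}\,F(\phi)\in V\text{ for deep }\phi\},$$
so that $Y_V=\mathcal N\cap Y$. Take $0\ne v=\mathrm dy\in V$ with $y$ invariant. By Lemma 7(b) and (3.1), $\omega_y$ is a nonzero element of $\mathcal N$.

The space $\mathcal N$ is stable under precomposition with $\mathcal D$ and postcomposition with $\pi(\mathfrak V)$. For $\eta=\sum g_j(z)f_j(t)\in\mathcal O[t^{\pm1}]$ put
$$(\eta\cdot_iF)(\phi)=\sum_j\pi_i(f_j)F(g_j\phi)\qquad(0\le i\le m).$$
Then $\mathcal N$ is stable under $\sum_i\eta\cdot_i$. For fixed $F$, we have $\eta\cdot_iF=0$ if $\eta$ vanishes to high order at $t=z_i$, where $z_0=0$. By the Chinese remainder theorem, $\mathcal N$ is stable under each $\eta\cdot_i$ separately.

In particular, $\mathcal N$ is stable under postcomposition with $\pi_0(\mathfrak V)$ and under the operators
$$\varepsilon_j^{(i)}=(t-z_i)^{j+1}\cdot_i\qquad(i\ge1,\ j\ge-1).$$
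For each $i$ these satisfy $[\varepsilon_j,\varepsilon_{j'}]=(j'-j)\varepsilon_{j+j'}$, and operators with different $i$ commute. Direct calculation gives
$$\varepsilon_{-1}^{(i)}F=\partial_i\circ F,\qquad \varepsilon_0^{(i)}y=(e_0^{(i)}-1)y,\qquad \varepsilon_j^{(i)}y=e_j^{(i)}y\quad(j\ge1).$$
Also $\partial_iy=\partial_i\circ y-y\circ\partial_i$, and $Y_V$ is $S_m$-stable. Hence $Y_V$ is an $m$-point submodule.

To see that $Y_V\neq0$, fix $i$. On each simple summand of $Y$ (forgetting $S_m$), the operator $\varepsilon_{k_i}^{(i)}$ is injective. For $k_i=0$ this is the assumption that the weight is not $1$. For $y$ in this summand, $\varepsilon_j^{(i)}(\partial_i^s\circ y)$ is zero if $j>k_i+s$, and is a nonzero multiple of $\varepsilon_{k_i}^{(i)}y$ if $j=k_i+s$.

Let $0\neq F\in\mathcal N$. Let $j$ be the maximum, over the nonzero components of $F$, of $k_i$ plus the degree in $\partial_i$. Then $\varepsilon_j^{(i)}F$ is nonzero and has degree $0$ in $\partial_i$, and its degrees in the other $\partial_{i'}$ have not increased. Doing this for $i=1,\dots,m$ gives a nonzero element of $\mathcal N\cap Y$. ∎

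For $y\ne0$, the element $\mathrm d\circ y$ of $\mathrm{Diff}(Y^+)$ is nonzero. By Lemma 7(c),
$$\mathrm d\,\mathrm{Tr}(\delta^j\mathbb C[z]y)\ne0\qquad\text{for all }j.\tag{4.1}$$

If $Y$ is simple, Lemma 9 gives $Y_V=Y$. So every nonzero submodule of $T(Y)$ contains some $T_j$, and every $T_j$ is nonzero. This proves (a) and (c).

For (b), Lemma 7(a) and (3.1) show that the numbers of points agree. Let $V\subset T(Y)\oplus T(Y')=T(Y\oplus Y')$ be the graph of an isomorphism between nonzero submodules. If $Y\not\cong Y'$, then the nonzero submodule $(Y\oplus Y')_V$ contains $Y$ or $Y'$. By (4.1), $V$ then meets $T(Y)$ or $T(Y')$, which is impossible for such a graph. ∎

## 5. Proof of Theorem 3

### 5.1. The action at the origin

We use the following result of Mazorchuk and Zhao [MZ, proof of Theorem 1; see also their Lemma 3]. If $k\ge1$ and $E$ is an $\mathfrak a_k$-module on which $l_k$ is injective, then every nonzero submodule of $\mathrm{Ind}_\theta(E)$ meets $E$. Their argument does not require $E$ to be simple.

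**Lemma 10.** *The simple $m$-point modules are exactly those of the two forms listed before Theorem 3.*

*Proof.* Only $\pi_0$ is used here. Let $Y$ be simple, so that $\mathtt c$ acts by a scalar $\theta$. Take the least $k\ge0$ for which the space $E$ of vectors killed by $\mathfrak V_+^{(k)}$ is nonzero.

If $k\ge1$, then $l_k$ is injective on $E$ by minimality. By the quoted result, $\mathrm{Ind}_\theta(E)\to Y$ is an isomorphism. Hence $E$ is simple over $A\otimes U(\mathfrak a_k)$.

Let $k=0$, and suppose that $E$ is torsion free over $\mathbb C[l_0]$. The Verma module over the field $\mathbb C(h)$ is simple, by the Kac determinant formula [KR]. So all singular vectors of $\mathrm{Ind}_\theta(E)$ lie in $E$, and again $\mathrm{Ind}_\theta(E)\cong Y$. Then $E$ is simple over $A[l_0]$, and $l_0$ is a scalar on it by Schur's lemma. This is a contradiction.

Thus $l_0$ has a nonzero eigenspace $E_h\subset E$, and $Y$ is a quotient of $E_h\otimes M(\theta,h)$. Simplicity forces $Y\cong E_h\otimes L(\theta,h)$ with $E_h$ simple over $A$.

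Conversely, modules of the first form are simple by the quoted result. Those of the second form are simple because $\mathrm{End}\,L(\theta,h)=\mathbb C$. ∎

### 5.2. The algebra $\Lambda$

For $\eta\in t^{k+2}P^{\ell+2}\mathbb C[z,t]$, the element $\hat\eta$ vanishes in $A\otimes U(\mathfrak a_k)$. So $\mathbb C[z]\pi(\mathfrak V_+)$ is a finitely generated $\mathbb C[z]$-module, and it is closed under commutators. Together with $\mathbb C[z]$ it generates a filtered algebra whose associated graded algebra is commutative and finitely generated. The algebra $\Lambda$ is finite over this subalgebra, so it is Noetherian.

Since $[\pi(\mathfrak V_+),\delta]\subset\mathbb C[z]\delta$, the element $\delta$ is normal in $\Lambda$. The Chinese remainder theorem, applied as in Lemma 8, gives $\Lambda[\delta^{-1}]=A\otimes U(\mathfrak a_k)$.

### 5.3. The argument

Filter $Y$ by the PBW degree for $\pi_0$, starting from $E$. The operators $\pi(l_{-j})$ and $\pi_0(l_{-j})$ have the same leading term. So $Y$ is generated by $E$ under $\pi$, and $T(Y)$ is generated by $\mathrm d\,\mathrm{Tr}E$. If $Y$ is nondegenerate, the same argument shows that $Y$ and $Y^+$ are induced from their tops under $\pi$. Therefore $T(Y)\cong\mathrm{Ind}_\theta(\mathrm d\,\mathrm{Tr}E)$.

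Suppose that $E$ is simple over $\Lambda$, and let $V\subset T(Y)$ be a nonzero submodule. The space
$$\{y\in E:\ \mathrm d\,\mathrm{Tr}(\mathbb C[z]y)\subset V\}$$
is a $\Lambda$-submodule of $E$. It is nonzero by Lemma 9, so it equals $E$. Hence $V=T(Y)$, which proves (a).

Now let $Y$ be nondegenerate, and let $E'$ be a proper nonzero $\Lambda$-submodule of $E$. Each $\delta^jE'$ is a $\Lambda$-submodule. Their intersection is stable under $\delta^{-1}$ and is proper, so it is zero. The submodules $V_j=\mathrm{Ind}_\theta(\mathrm d\,\mathrm{Tr}\,\delta^jE')$ are nonzero by (4.1).

Suppose that $T(Y)$ has a simple submodule $V$. By Theorem 2(a), $V$ lies in every $V_j$. By Lemma 9 and (4.1), it contains a nonzero $v\in\mathrm d\,\mathrm{Tr}E$. So for every $j$ we can write $v=\mathrm dy_j$ with $y_j\in\delta^jE'$ invariant.

By Lemma 7(b) and (3.2), for deep $\phi$ in $m$ variables the vector $\Omega(\phi)y_j$ does not depend on $j$; the depth can be chosen uniformly on $E$. This vector lies in every $\delta^jE'$, so it is zero. Thus $\Omega(\phi)v=0$ for deep $\phi$, contradicting (3.1). ∎

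## 6. Old and new simple Virasoro modules

### 6.1. Known families

For $m=0$ we get the modules of [MZ], including the simple highest weight and Whittaker modules. For $m=1$ and trivial $\pi_0$ we get the intermediate series and the constructions of [LZ, LLZ]. The polynomial subalgebras of [OW] have finite codimension, so modules induced from their characters have polynomial growth.

Condition (b) of Theorem 1 passes to tensor products and subquotients. So Theorems 1 and 2 apply to every simple subquotient of any finite tensor product of these modules. The automorphism $l_i\mapsto-l_{-i}$, $\mathtt c\mapsto-\mathtt c$ gives the corresponding results for the negative part.

### 6.2. A sufficient condition

If $\delta$ acts locally finitely on the top $E$, then every $\Lambda$-submodule of $E$ is stable under $\delta^{-1}$. So $T(Y)$ is simple by Theorem 3(a). When the support of $E$ over $\mathcal O$ is finite, this gives simple tensor products of the kind found in [TZ]. It applies equally to $\mathcal D$-modules supported on any closed subvariety of the hypersurface $\delta=1$.

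### 6.3. The degenerate case

Take $m=1$ and $E=z^\alpha\mathbb C[z^{\pm1}]$, with a weight $\lambda\ne0,1$. Then $E$ is not simple over $\Lambda$. By Theorem 3(b), its tensor product with a simple Verma module has no simple submodule. For degenerate highest weights the tensor product can be simple, as determined in [CGZ]. So nondegeneracy cannot be omitted from Theorem 3(b).

### 6.4. A moving point tied to the origin

Take $m=1$, $\ell=0$, $k=1$ and a weight $\lambda\ne1$. Let $\mathfrak a_1$ act through $l_1\mapsto y$ and $l_0\mapsto y\partial_y$. Let $E$ be the simple module of delta functions along the curve $z^3y=1$, over the ring of differential operators on the torus with coordinates $z,y$.

The polynomial $\eta=t^2(t-z)^2$ gives $\hat\eta=z^2y\in\Lambda$. The element $z^3y$ is locally finite and invertible on $E$. So every $\Lambda$-submodule is stable under $z^{-1}$ and $y^{-1}$, and $E$ is simple over $\Lambda$. By Theorem 3, $T(\mathrm{Ind}_\theta E)$ is simple for every $\theta$.

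The operator $z$ has no eigenvector on $E$, while $z^3y-1$ is locally nilpotent. So $E$ is not the tensor product of an $A$-module and an $\mathfrak a_1$-module. By Theorem 2(b), this simple module does not embed in any standard module formed from the tensor product of a simple $A$-module and a simple smooth module.
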